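# Statistical Entropy of Schwarzschild Black Holes in Four to Eleven Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of a large Schwarzschild black hole of toroidally compactified M-theory is obtained from the degeneracy of BPS states, in every dimension $4\le D\le 11$. The result is the Bekenstein-Hawking value with coefficient exactly $1/4$. The black hole is carried along a curve of exact solutions of constant area, on which unitarity keeps the entropy constant. In four and five dimensions the curve ends on a BPS black hole. In higher dimensions it ends on a thin rotating disc of black membrane, whose entropy is fixed by that of the black hole in two dimensions fewer. Besides the BPS count, we assume only unitarity with the correct classical limit, statistical equilibrium and extensivity. No brane excitations are discarded, and neither Hawking radiation nor the Euclidean action is used. The result extends to all non-extremal Myers-Perry black holes.

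## 1. GENERAL CONSIDERATIONS

String theory counts the states of supersymmetric black holes in four and five dimensions [1]. To reach a neutral black hole one needs a way of transporting such a count far from extremality. Englert and Rabinovici [2], following [3], used a boost and a recompactification to map the seven dimensional Schwarzschild black hole onto near extremal three-branes. Their computation needs two special assumptions. The first is that the map, which relates two different compactifications, preserves the number of states. The second, taken from [4], is that only $6N^2$ of the $8N^2$ free bosonic modes and of their partners should be counted. Without it the entropy is too large by a factor $(4/3)^{1/4}$.

The second assumption is unnecessary in four and five dimensions, where boosts and dualities lead to a BPS black hole [5] or to the BTZ black hole [6]. The first one remains. For $D\ge6$, Matrix theory and the correspondence principle give the entropy only up to a factor of order one [7]. Exact string counts exist for certain extremal neutral rotating black holes [8], and a brane-antibrane bound state accounts for half of the four dimensional Schwarzschild entropy [9]. The coefficient $1/4$ also follows from a higher dimensional Cardy formula for black branes [10] and from the rank of a matrix of overlaps of shell states [11]. There, however, its normalization comes from gravity, through the vacuum energy of a soliton or through the Euclidean action. To our knowledge no count of brane states has fixed the coefficient for a Schwarzschild black hole in any dimension above five.

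We shall obtain
$$
S=\frac{\Omega_{D-2}\,r_s^{D-2}}{4G_D}\,\bigl(1+o(1)\bigr),\qquad 4\le D\le 11, \tag{1}
$$
for a black hole of radius $r_s$ in the classical limit. Here $\Omega_{D-2}$ is the volume of the unit sphere. The derivation rests on three general principles, stated in section 2. We take them as part of the statistical description of black holes and do not derive them from a non-perturbative definition of M-theory. None of them mentions the area, and all would remain true if every entropy were multiplied by a constant. The number $1/4$ therefore comes from the count.

Several ingredients are known. Reversible transformations are due to Christodoulou and Ruffini [12]. Bekenstein and Gould [13] used them and related classical arguments to connect entropy with area, leaving a constant undetermined. Adiabatic changes of the string coupling underlie the correspondence principle [7,14]. That a rapidly rotating black hole looks like a membrane was shown in [15], and its description as a disc, including the area integral used below, is in [16]. What we add is the use of reversible curves to transport a protected count, and a recursion from $D$ to $D-2$ which makes the four and five dimensional counts sufficient for all dimensions.

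Section 2 shows that the entropy is constant at constant area and constructs the curve leading to a BPS black hole. Section 3 derives the recursion. In section 4 we count the states and return to the three-brane.

## 2. FROM NEUTRAL TO BPS BLACK HOLES

We consider M-theory on a rectangular torus $T^{11-D}$ of volume $V$, with $16\pi G=(2\pi)^8l_p^9$ and $G_D=G/V$. The classical limit is $l_p\to0$ with the torus and the solution held fixed. It is taken before any other limit, and equalities between entropies refer to the term of order $1/G$. Our principles are the following.

**(I) Unitarity and classical limit.** Time evolution is unitary. Outside the horizon, for times that stay fixed as $G\to0$, it reproduces supergravity and the classical motion of probes with probability tending to one. A probe in a prescribed pure state can be placed outside the horizon whatever the state of the hole, and this operation preserves inner products.

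**(II) Equilibrium.** Consider the states, in a large fixed region, that have the charges and exterior fields of a stationary black hole $X$ to an accuracy vanishing with $G$. Their number is $e^S$, with $S=\sigma(X)/G+o(1/G)$. The function $\sigma$ is continuously differentiable on non-extremal solutions. It is continuous up to regular BPS solutions, where it is given by the BPS degeneracy. As in any equilibrium, the entropy is stationary at fixed charges: admitting source-free exterior perturbations of amplitude $O(\epsilon)$ changes $\sigma$ by $o(\epsilon)$. It need not be a maximum.

**(III) Extensivity.** Suppose that a stationary solution approaches locally a flat neutral black brane. Suppose also that, in units of the thickness, its extent grows without bound while its thickness and velocity vary ever more slowly. Then its entropy is asymptotically the integral of the local entropy density, with no contribution from the edge. The density in the rest frame is that of the uniform brane on a large torus.

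We first show that (I) and (II) imply the following statement.

*The entropy is constant along any curve of non-extremal black holes of constant horizon area.*

Label a family of solutions on a given torus by the mass $M$ and by quantities $Q_a$, which are angular momenta or gauge charges. Let $\Phi_a$ be the corresponding angular velocities or potentials of the horizon, and let $\chi$ be the Killing vector that generates it. The classical solutions obey
$$
dM-\sum_a\Phi_a\,dQ_a=\frac{\kappa}{8\pi G_D}\,dA ,\qquad \kappa>0 . \tag{2}
$$

Place a particle at a small proper distance $\ell$ from the horizon, with no radial momentum. Let $e$ be its energy in the frame moving along $\chi$. The norm of $\chi$ there is $\kappa\ell+O(\ell^3)$, and the gauge potentials contracted with $\chi$ differ from their horizon values by $O(\ell^2)$. The conserved charges of the particle therefore satisfy
$$
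\delta M-\sum_a\Phi_a\,\delta Q_a=\kappa\,\ell\,e+O(\ell^2). \tag{3}
$$
On the scale $\ell$ the geometry is Rindler space and all forces are bounded, so for small $\ell$ the particle falls in.

Gravitons moving tangentially supply the angular momenta. Kaluza-Klein particles and wrapped branes supply the gauge charges. In the limit $\ell\to0$ the $\delta Q_a$ obtained in this way span all directions, and they change sign when the charge and the tangential momentum are reversed. By Eq. (3), the limiting vectors $(\delta M,\delta Q_a)$ thus come in opposite pairs and span the hyperplane $dA=0$.

Now take a dilute cloud of such particles in a pure state, arranged to carry no conserved charges other than $M$ and the $Q_a$. Let it shift the classical parameters $x=G(M,Q_a)$ by $\epsilon w$, where the vector $w$ is proportional to $(\delta M,\delta Q_a)$. Let $U$ be the operation of adding the cloud and waiting a fixed time until it has fallen in. By (I), $U$ is an isometry. The final exterior is the stationary solution $x+\epsilon w$ with a source-free perturbation of order $\epsilon$.

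Let $\Pi$ project on the initial states and $\Pi'$ on the states with such a final exterior. For small $G$, each initial state ends in the range of $\Pi'$ with probability above $1/2$. Since $U\Pi U^\dagger\le1$,
$$
\tfrac12\,{\rm tr}\,\Pi\;\le\;{\rm tr}\,\bigl(\Pi'\,U\Pi U^\dagger\bigr)\;\le\;{\rm tr}\,\Pi' . \tag{4}
$$
Take logarithms, multiply by $G$ and let $G\to0$. Principle (II) gives $\sigma(x)\le\sigma(x+\epsilon w)+o(\epsilon)$, and hence $d\sigma(w)\ge0$. Finally let $\ell\to0$. The inequality holds for both members of each opposite pair, so $d\sigma$ vanishes on the whole hyperplane $dA=0$:
$$
d\sigma\wedge dA=0 . \tag{5}
$$
This proves the statement.

The value of $\kappa$ has dropped out, so no temperature has been assigned to the hole. Stability has not been used either. Eq. (5) is local on the family of solutions, and its derivation involves only a fixed time. In that time a growing mode amplifies the perturbation by a factor independent of $\epsilon$ and $G$. Quantum fluctuations, of size $\sqrt G$, need a time of order $\ln(1/G)$ to become visible.

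We apply Eq. (5) first to the static black holes with $k$ charges [17]. With $n=D-3$, their Einstein metric is
$$
ds^2=-h^{-\frac{n}{n+1}}f\,dt^2+h^{\frac1{n+1}}\left(\frac{dr^2}{f}+r^2d\Omega_{n+1}^2\right),
$$
$$
f=1-\frac{r_0^n}{r^n},\qquad h=\prod_{i=1}^k\left(1+\frac{r_0^n}{r^n}\sinh^2\alpha_i\right). \tag{6}
$$
One Kaluza-Klein charge is available for every $D\le10$, three charges are available for $D=5$, and four for $D=4$. Let $N_i$ be the number of charge quanta of type $i$ and $m_i$ the BPS mass of one quantum. Setting $C=\Omega_{n+1}/16\pi G_D$, one has
$$
M=Cr_0^n\Bigl(n+1+n\sum_i\sinh^2\alpha_i\Bigr),\qquad 
Q_i\equiv m_iN_i=nCr_0^n\sinh\alpha_i\cosh\alpha_i,
$$
$$
A=\Omega_{n+1}\,r_0^{n+1}\prod_i\cosh\alpha_i . \tag{7}
$$
These satisfy Eq. (2) with $\Phi_i=\tanh\alpha_i$ and $\kappa=n/(2r_0\prod_i\cosh\alpha_i)$.

For $(D,k)=(4,4)$ or $(5,3)$ one has $nk=2(n+1)$. The curve
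$$
\alpha_i=\alpha,\qquad r_0^n=\frac{r_s^n}{\cosh^2\alpha},\qquad 0\le\alpha<\infty, \tag{8}
$$
then starts at the Schwarzschild black hole of radius $r_s$ and has constant area. Along it
$$
Q_i=nCr_s^n\tanh\alpha,\qquad M-\sum_iQ_i=(n+1)\,Cr_s^n\,(1-\tanh\alpha)^2 . \tag{9}
$$
It ends on a regular BPS black hole. By Eq. (5) and continuity, *the four or five dimensional Schwarzschild black hole has the entropy of the BPS black hole with*
$$
N_i=\frac{nCr_s^n}{m_i}. \tag{10}
$$
In contrast with the boost map, the torus and the Newton constant are the same along the whole curve.

## 3. FROM ROTATING BLACK HOLES TO BLACK MEMBRANES

For $D\ge6$ the BPS limits of Eq. (6) have zero area, and the preceding construction is not available. These are, however, exactly the dimensions in which a black hole with one spin can rotate arbitrarily fast. Put $\nu=D-5\ge1$. The Myers-Perry metric [18] is
$$
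\begin{aligned}
ds^2={}&-dt^2+\frac{\mu}{r^\nu\Sigma}\,(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}\,dr^2+\Sigma\,d\theta^2\\
&+(r^2+a^2)\sin^2\theta\,d\phi^2+r^2\cos^2\theta\,d\Omega_{\nu+1}^2 ,
\end{aligned}\tag{11}
$$
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-\mu/r^\nu$ and $0\le\theta\le\pi/2$. The horizon radius obeys $\mu=r_+^\nu(r_+^2+a^2)$, and
$$
A=\Omega_{D-2}\,r_+^{\nu+1}(r_+^2+a^2),\qquad \kappa=\frac{r_+}{r_+^2+a^2}+\frac{\nu}{2r_+}. \tag{12}
$$
Since $M\propto\mu$ and $J\propto\mu a$, the mass and spin are good coordinates on this family. The curve
$$
a=\lambda r_+,\qquad r_+=r_s\,(1+\lambda^2)^{-1/(D-2)},\qquad 0\le\lambda<\infty, \tag{13}
$$
has $\kappa>0$ and constant area $\Omega_{D-2}r_s^{D-2}$. By Eq. (5), every black hole on it has the entropy of the Schwarzschild black hole at $\lambda=0$. We evaluate this entropy at $\lambda\to\infty$.

Fix an angle $0<\theta_0<\pi/2$ and introduce the coordinates
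$$
y_1=a\cos\theta_0\,(\theta-\theta_0),\qquad y_2=a\sin\theta_0\,\phi,\qquad \rho=r\cos\theta_0 .
$$
Let $\lambda\to\infty$ with $t$, $y_1$, $y_2$ and $\rho$ of order $r_+$. Then
$$
\frac{\Sigma}{a^2}\to\cos^2\theta_0,\qquad \frac{\Delta}{a^2}\to1-\frac{r_+^\nu}{r^\nu},\qquad \frac{\mu}{r^\nu\Sigma}\to\frac{r_+^\nu}{r^\nu\cos^2\theta_0},
$$
and Eq. (11) becomes
$$
ds^2=-dt^2+dy_1^2+dy_2^2+\frac{\rho_0^\nu}{\rho^\nu}\,\frac{(dt-v\,dy_2)^2}{1-v^2}+\frac{d\rho^2}{1-\rho_0^\nu/\rho^\nu}+\rho^2d\Omega_{\nu+1}^2 , \tag{14}
$$
with
$$
\rho_0=r_+\cos\theta_0,\qquad v=\sin\theta_0 . \tag{15}
$$
This is the $(D-2)$-dimensional Schwarzschild black hole of radius $\rho_0$, multiplied by a plane and moving along it with velocity $v$. The whole solution is a disc of radius $a$ made of this membrane, with radial coordinate $a\sin\theta$ [15,16].

We check that the conditions of (III) are met.

- The only scale of the quantum theory is $l_p$, so $\sigma$ is homogeneous in lengths and we may measure them in units of $r_+$. In these units the disc and the internal torus both grow without bound.
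- The thickness and velocity vary over the distance to the rim, which is of order $a\cos^2\theta$. The ratio of the thickness to this distance is $O(1/\lambda\cos\theta)$. It tends to zero uniformly for $\cos\theta>\lambda^{-1/2}$.
- The exact area element of the horizon is proportional to $\sin\theta\cos^{\nu+1}\theta\,d\theta$. The remaining edge is therefore a fraction $\lambda^{-(\nu+2)/2}$ of the horizon, which also tends to zero.

Gravity does not make the disc a long range system. The parts of the membrane beyond a distance $d$ contribute to the potential an amount of order $r_+^\nu\int_d^\infty R\,dR/R^{\nu+2}\sim(r_+/d)^\nu$. The interaction is summable, which is the usual condition for extensivity. The uniform membrane has the Gregory-Laflamme instability [19], but, as noted after Eq. (5), its lifetime diverges in the classical limit. The entropy in question is that of the uniform configuration.

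The rest frame entropy per unit area of the membrane is proportional to $1/G_D$. By dimensional analysis it has the form
$$
s(\rho_0)=\eta_{D-2}\,\frac{\Omega_{\nu+1}\,\rho_0^{\nu+1}}{4G_D}. \tag{16}
$$
The pure number $\eta_{D-2}$ is so far unknown. It is the ratio of the statistical entropy to $A/4G_{D-2}$ for the $(D-2)$-dimensional Schwarzschild black hole on a large torus.

Lorentz contraction multiplies the density (16) by $(1-v^2)^{-1/2}=1/\cos\theta$, and the area element of the disc is $2\pi a^2\sin\theta\cos\theta\,d\theta$. Principle (III) then gives, up to a factor tending to one,
$$
\begin{aligned}
S&=\int_0^{\pi/2}2\pi a^2\sin\theta\;s(r_+\cos\theta)\,d\theta\\
&=\eta_{D-2}\,\frac{2\pi\Omega_{\nu+1}}{\nu+2}\,\frac{a^2r_+^{\nu+1}}{4G_D}
=\eta_{D-2}\,\frac{\lambda^2}{1+\lambda^2}\,\frac{\Omega_{D-2}\,r_s^{D-2}}{4G_D}.
\end{aligned}\tag{17}
$$
We used $\Omega_{\nu+3}=2\pi\Omega_{\nu+1}/(\nu+2)$ and Eq. (13). The left hand side does not depend on $\lambda$. Letting $\lambda\to\infty$, we find for the Schwarzschild black hole in $D\ge6$, on any torus,
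$$
S=\eta_{D-2}\,\frac{\Omega_{D-2}\,r_s^{D-2}}{4G_D},\qquad\text{and in particular}\qquad \eta_D=\eta_{D-2}. \tag{18}
$$

## 4. COUNTING STATES IN FOUR TO ELEVEN DIMENSIONS

It remains to count the BPS states of Eq. (10). For three charges in five dimensions, and for four charges in four dimensions, the logarithm of their number is
$$
S_{BPS}=2\pi\Bigl(\prod_iN_i\Bigr)^{1/2}\bigl(1+o(1)\bigr) \tag{19}
$$
when the $N_i$ are large [1,20].

This is the asymptotic form of a protected index, which is known exactly for suitably coprime charges and is independent of the torus [20]. Such charges suffice, because $\sigma$ is continuous. As usual we identify the index with the degeneracy at leading order. When the momentum is large compared with the product of the other charges, Eq. (19) is simply Cardy's formula for the number of states, with central charge six times that product.

The membrane and five-brane tensions are $T_2=1/(2\pi)^2l_p^3$ and $T_5=1/(2\pi)^5l_p^6$. In five dimensions we take M2-branes along the directions $(z,5)$, M5-branes along $(z,1,2,3,4)$, and momentum along $z$, whose quantum is $2\pi/L_z$. Then
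$$
m_1m_2m_3=2\pi T_2T_5V=\frac{\pi}{4G_5},\qquad nCr_s^n=\frac{\pi r_s^2}{4G_5}.
$$
Eqs. (10) and (19) give
$$
N_1N_2N_3=\Bigl(\frac{\pi r_s^3}{4G_5}\Bigr)^2,\qquad S=\frac{2\pi^2r_s^3}{4G_5}. \tag{20}
$$

In four dimensions we take M5-branes along $(z,1,2,3,4)$, $(z,1,2,5,6)$ and $(z,3,4,5,6)$, and momentum along $z$. Then
$$
m_1m_2m_3m_4=2\pi T_5^3V^2=\frac1{64G_4^2},\qquad nCr_s^n=\frac{r_s}{4G_4},
$$
so that
$$
N_1N_2N_3N_4=\Bigl(\frac{r_s^2}{2G_4}\Bigr)^2,\qquad S=\frac{4\pi r_s^2}{4G_4}. \tag{21}
$$

Eqs. (20) and (21) hold on any torus, and they give $\eta_4=\eta_5=1$. The recursion (18) now runs through the two chains
$$
4\to6\to8\to10,\qquad 5\to7\to9\to11,
$$
and establishes Eq. (1) in every dimension. In particular, the seven dimensional black hole has
$$
S=\frac{\pi^3r_s^5}{4G_7}, \tag{22}
$$
with a coefficient fixed by the central charge of the D1-D5 system, to which the M2-M5 system is dual.

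For $D\ge6$ only the large torus limit of the count is needed. If all sides of the torus are multiplied by $\xi$ at fixed $r_s$, Eq. (10) shows that the ratio of the momentum to the product of the other charges grows as $\xi^2$. The higher dimensional result thus uses Eq. (19) only in the Cardy regime.

Eq. (5) carries the result to every black hole that can be joined to a Schwarzschild solution at constant area. For a Myers-Perry black hole with arbitrary spins,
$$
\kappa=\sum_j\frac{r_+}{r_+^2+a_j^2}-\frac{b}{r_+},
$$
where $j$ runs over all rotation planes, and $b=1$ for odd $D$ and $b=1/2$ for even $D$. Scaling the $a_j$ down to zero at fixed $r_+$ increases $\kappa$. A simultaneous rescaling of $r_+$ and the $a_j$ keeps the area fixed without changing the sign of $\kappa$. Hence all non-extremal Myers-Perry black holes, including Kerr, have $S=A/4G_D$.

The same holds for the charged black holes (6), whose $\alpha_i$ can be lowered to zero while $r_0$ increases. The neutral and charged black holes related by the boost of [2] have equal $A/4G_D$. They therefore have equal statistical entropies at leading order, which is the first assumption of [2].

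We can also recover the formula produced by its second assumption. Take $D=7$, $k=1$ and $\alpha$ large in Eq. (7). Then
$$
\Delta M\equiv M-Q\simeq3Cr_0^4,\qquad Q\simeq4Cr_0^4\cosh^2\alpha,\qquad S=4\pi Cr_0^5\cosh\alpha .
$$
In the dual frame the charge is carried by $N$ three-branes of tension $T_3$ on a torus of volume $V_3$. Thus $Q=NT_3V_3$, and $T_3^2=1/8G_{10}$ gives $C=\pi^2V_3T_3^2/2$. Eliminating $r_0$ and $\alpha$, we get
$$
S=2^{5/4}\,3^{-3/4}\,\pi^{1/2}\,N^{1/2}\,V_3^{1/4}\,\Delta M^{3/4}. \tag{23}
$$
This coincides with the entropy of a free gas of $6N^2$ bosons and as many fermions. Here it follows from Eq. (19), and no mode has been left out. Our argument can equally be run in type II supergravity at fixed string coupling, with the dual charges. Eq. (23) then applies to strongly coupled $\mathcal N=4$ Yang-Mills theory in a large volume.

This allows a test of the step $5\to7$ which does not use the rotating disc. Consider the charged black holes of $AdS_5$ with equal spins [21], with unit $AdS$ radius, horizon radius $r$, rotation parameter $0\le a<1$ and charge parameter $q$. In terms of $u=(a^2+q)/r^2$,
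$$
A=\frac{2\pi^2r\,[\,r^2+a^2(2+u)\,]}{(1-a^2)^2},\qquad 
\kappa=\frac{r\,(1+2r^2+2a^2-u^2)}{r^2+a^2(2+u)} . \tag{24}
$$
The BPS solutions have $r^2=a(2+a)$ and $u=1+2a$, and their areas take all positive values. For them the superconformal index of the gauge theory gives $S=A/4G_5$ at large $N$ [22].

Start from one of these and lower $u$ to zero at fixed $a$ and $A$. Then $r$ increases and $\kappa$ becomes positive. Next lower $a$ to zero at $u=0$ and fixed $A$, which keeps $\kappa$ positive. The endpoint is the neutral static black hole, which by Eq. (5) has $S=A/4G_5$.

With $G_5=\pi/2N^2$, its entropy and energy at large $r$ are $S=\pi N^2r^3$ and $E=3N^2r^4/4$. This is Eq. (23) with $V_3=2\pi^2$ and $\Delta M=E$. Here only the extensivity of a local gauge theory was needed to pass from the sphere to flat space. Two different microscopic counts thus lead to the same three-brane entropy.

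The even chain has an independent test as well. For $D=10$ and $k=1$ our result gives the equation of state of the black zero-brane. Its coefficient has been reproduced by the lattice study of D0-brane quantum mechanics in [23].

The derivation determines the number of states at order $1/G$. It does not construct the individual states of the neutral black hole, and it says nothing about higher derivative or logarithmic corrections. At this order it gives $\partial S/\partial M=2\pi/\kappa$ in every dimension from four to eleven, so that the Hawking temperature is a consequence of the BPS count.

## References

[1] A. Strominger and C. Vafa, hep-th/9601029; C. G. Callan and J. M. Maldacena, hep-th/9602043; J. M. Maldacena and A. Strominger, hep-th/9603060.

[2] F. Englert and E. Rabinovici, hep-th/9801048.

[3] S. R. Das, S. D. Mathur, S. Kalyana Rama and P. Ramadevi, hep-th/9711003.

[4] S. S. Gubser, I. R. Klebanov and A. W. Peet, hep-th/9602135.

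[5] R. Argurio, F. Englert and L. Houart, hep-th/9801053.

[6] K. Sfetsos and K. Skenderis, hep-th/9711138.

[7] T. Banks, W. Fischler, I. R. Klebanov and L. Susskind, hep-th/9709091; G. T. Horowitz and J. Polchinski, hep-th/9612146.

[8] R. Emparan and G. T. Horowitz, hep-th/0607023; G. T. Horowitz and M. M. Roberts, arXiv:0708.1346.

[9] P. Heidmann, arXiv:2312.12496.

[10] E. Shaghoulian, arXiv:1512.06855.

[11] V. Balasubramanian, A. Lawrence, J. M. Magán and M. Sasieta, arXiv:2212.08623.

[12] D. Christodoulou, Phys. Rev. Lett. 25 (1970) 1596; D. Christodoulou and R. Ruffini, Phys. Rev. D4 (1971) 3552.

[13] J. D. Bekenstein, Phys. Rev. D7 (1973) 2333; A. Gould, Phys. Rev. D35 (1987) 449.

[14] L. Susskind, hep-th/9309145; A. Sen, arXiv:2604.03720.

[15] R. Emparan and R. C. Myers, hep-th/0308056.

[16] R. Emparan, T. Harmark, V. Niarchos and N. A. Obers, arXiv:0912.2352.

[17] M. Cvetič and A. A. Tseytlin, hep-th/9606033.

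[18] R. C. Myers and M. J. Perry, Ann. Phys. 172 (1986) 304.

[19] R. Gregory and R. Laflamme, hep-th/9301052.

[20] J. Maldacena, G. Moore and A. Strominger, hep-th/9903163; D. Shih, A. Strominger and X. Yin, hep-th/0506151; A. Sen, arXiv:0908.0039 and arXiv:1109.3706.

[21] Z.-W. Chong, M. Cvetič, H. Lü and C. N. Pope, hep-th/0506029.

[22] A. Cabo-Bizet, D. Cassani, D. Martelli and S. Murthy, arXiv:1810.11442; S. Choi, J. Kim, S. Kim and J. Nahmgoong, arXiv:1810.12067; F. Benini and P. Milan, arXiv:1812.09613.

[23] E. Berkowitz, E. Rinaldi, M. Hanada, G. Ishiki, S. Shimasaki and P. Vranas, arXiv:1606.04951.
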